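\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rot}{\mathrm{rot}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A modal approach with guaranteed accuracy for Casimir interactions between lamellar gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a modal technique that gives the Casimir free energy and pressure between lamellar gratings with rigorous error bars. At imaginary frequencies the reflection operator is enclosed between two operators whose elements are closed expressions in finite matrices. Unlike the quasi-analytical approach of Intravaia \emph{et al.}, the technique needs neither the roots of a transcendental equation nor a convergence test for the mode series. We prove that with $N$ prescribed decay constants the error is at most of order $e^{-\pi\sqrt N}$, in units of the interaction between ideal mirrors, in spite of the field singularities at the edges of the teeth. The constants are explicit. They do not depend on permittivity, period, depth, filling factor or temperature, and they hold for all non-magnetic gratings without overhangs, including Drude and plasma metals at zero frequency. We also bound the error made in slicing a non-lamellar profile.
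\end{abstract}

\maketitle

\section{Introduction}

Measurements of the Casimir force on nanostructured surfaces \cite{Intravaia13,Wang21} are compared with calculations that start from the reflection operator of a grating at imaginary frequencies. This operator is usually obtained from a truncated Fourier expansion \cite{Lambrecht08,Davids10,Guerout13,Noto14}. Intravaia \emph{et al.}\ \cite{Intravaia12} used instead the exact eigenmodes of a lamellar grating \cite{Botten81,Li93}, whose eigenvalues are the roots of a transcendental equation. Their approach treats the jumps of the permittivity exactly and gives access to the zero frequency and large distance limits. The mode series must still be cut, and the number of modes was selected through numerical tests, with no bound on the resulting error.

The main obstacle is the singularity of the field at the edges of the teeth. Because of it, Fourier and exact-mode expansions converge only as a power of the number of modes, even with adaptive spatial resolution \cite{Granet99,Semenikhin20}. Algebraic error estimates have been proved for the Fourier method in the two scalar polarizations \cite{Civiletti}, and algebraic convergence is also observed for boundary element Casimir energies \cite{Sun23}. Faster methods exist in classical field theory. By adding local expansions around each edge, Semenikhin \cite{Semenikhin20} observed exponential or nearly exponential convergence in numerical tests of non-conical diffraction. For $hp$ finite elements a stretched exponential rate is proved \cite{Costabel05}, with unspecified constants that depend on the problem. To our knowledge no existing result says how many unknowns guarantee a given accuracy in the Casimir interaction between real gratings. Such a statement must be uniform in the permittivity, which for a metal diverges at low frequency.

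In this paper we give a method for which such a statement can be proved. We expand the dependence of the field on depth in a few exponentials, whose decay constants do not depend on the grating, and solve exactly along the direction of modulation. Several ingredients are known. Two-sided bounds from complementary variational principles go back to Refs.~\cite{Prager47,Schwinger68}. The reduction to ordinary differential equations is that of Kantorovich \cite{Kantorovich58}, and is also used in vertical mode matching \cite{Lu18}. The representation of a single layer through Zolotarev's rational functions is the idea behind the optimal grids of Druskin, Knizhnerman and co-workers \cite{Ingerman00,Druskin02,Guddati16}. What we add is an estimate for coupled layers with singular edges that does not depend on the materials, a closed form enclosure of the Maxwell reflection operator, and the resulting error bars for the free energy and the pressure.

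We now describe the set up and state the result. Two gratings of the same period $p$, modulated along $x$ and invariant along $y$, are separated by a vacuum gap of width $a$. Either of them may be flat. The free energy per unit area is \cite{Lambrecht08,Davids10}
\begin{equation}
\cF(a)=\cS\big[\ln\det(1-\cR_L\cX\cR_R\cX)\big],\qquad
\cS=k_BT\sideset{}{'}\sum_{l=0}^\infty\int_{-\pi/p}^{\pi/p}\frac{d\alpha_0}{2\pi}\int_{-\infty}^{\infty}\frac{dk_y}{2\pi},
\label{free}
\end{equation}
and the pressure is $P=-\partial_a\cF$. Frequencies are measured as wave numbers. The operators are evaluated at $\omega=i\xi_l$, with $\xi_l=2\pi lk_BT/\hbar c$. The $l=0$ term has weight $1/2$ and contains the limits $\xi\to0^+$ of the reflection operators $\cR_{L,R}$. At $T=0$ the sum becomes an integral. The translation operator $\cX=e^{-\kappa a}$ is diagonal in the Rayleigh channels $m=(n,\mathrm{TE/TM})$, with $\kappa_m^2=\xi^2+k_y^2+\alpha_n^2$ and $\alpha_n=\alpha_0+2\pi n/p$.

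Each grating is described in its own frame, with vacuum at $z>0$ and a homogeneous substrate at $z<-d$. We divide one period into finitely many horizontal \emph{layers} (the two half-spaces included) and vertical \emph{strips}. The permittivity is constant in each of the resulting rectangles. The materials are non-magnetic, passive and causal. Thus $\epsilon(i\xi)\ge1$ is finite for $\xi>0$, $\epsilon(i\xi)$ does not increase with $\xi$, and $\xi^2\epsilon(i\xi)$ does not decrease. We also exclude overhangs:
\begin{equation}
\epsilon(x,z;i\xi)\ \text{is a non-increasing function of } z .
\label{mono}
\end{equation}
The gratings whose interaction is computed in Ref.~\cite{Intravaia12} have grooves of width $p_1$ and depth $d$ cut into a half-space, leaving teeth of width $p_2$. They consist of three layers and two strips, and they satisfy Eq.~\eqref{mono}.

Given a tolerance $0<\delta\le1/2$, we set
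\begin{equation}
K=\frac{4}{\delta a},\qquad \kappa_*=\sqrt{\xi^2+k_y^2},\qquad
N=\left\lceil\frac1{\pi^2}\ln\frac{20}{\delta}\,\ln\frac{4K}{\kappa_*}\right\rceil ,
\label{param}
\end{equation}
with $N=0$ if $\kappa_*\ge K$. From $N+1$ decay constants we construct approximations $\cF_\delta$ and $P_\delta$, together with error bars $E_F$ and $E_P$, and we prove that
\begin{equation}
0\le\cF-\cF_\delta\le E_F\le16\,\delta\,\cF_0,\qquad
|P-P_\delta|\le E_P\le460\,\delta\,P_0 .
\label{main}
\end{equation}
The units are the sums of the low and high temperature magnitudes for ideal mirrors,
\begin{equation}
\cF_0=\frac{\pi^2\hbar c}{720a^3}+\frac{\zeta(3)k_BT}{8\pi a^2},\qquad
P_0=\frac{\pi^2\hbar c}{240a^4}+\frac{\zeta(3)k_BT}{4\pi a^3}.
\label{units}
\end{equation}
At fixed $\kappa_*a$, Eq.~\eqref{param} gives $\delta=O(e^{-\pi\sqrt N})$, and $N$ grows only logarithmically when $\kappa_*\to0$. For instance, at the typical value $\kappa_*a=1$ the tolerance $\delta=10^{-6}$ corresponds to $N=29$, whatever the gratings.

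\section{Self-adjoint eigenvalue problem}

In this section we show that at imaginary frequencies the eigenmodes of a layer diagonalize two positive forms. We fix $\alpha_0$, $k_y$ and $\xi>0$, leaving the limit $\xi\to0$ for Sec.~\ref{sec:zero}. All fields are proportional to $e^{ik_yy}$ and obey the Bloch condition in $x$. Integrals over $x$ extend over one period.

\subsection{Energy of the tangential field}

Both $\mathbf U=\mathbf E$ and $\mathbf U=\mathbf H$ obey $\nabla\times\tau\nabla\times\mathbf U+\sigma\mathbf U=0$. This is the Euler equation of
\begin{equation}
\mathcal Q[\mathbf U]=\int dx\,dz\,\big(\sigma|\mathbf U|^2+\tau|\nabla\times\mathbf U|^2\big),\qquad
(\sigma,\tau)=\begin{cases}(\xi\epsilon,\ 1/\xi)&\text{for }\mathbf E,\\ (\xi,\ 1/\xi\epsilon)&\text{for }\mathbf H.\end{cases}
\label{energy}
\end{equation}
We treat the two cases together. Write $\mathbf U=(u,u_z)$ with $u=(u_x,u_y)$, and let $\nabla_\parallel=(\partial_x,ik_y)$ and $\rot u=\partial_xu_y-ik_yu_x$. With a prime denoting $\partial_z$, one has $|\nabla\times\mathbf U|^2=|u'-\nabla_\parallel u_z|^2+|\rot u|^2$. Since $u_z'$ does not appear, we can minimize over $u_z$ at each height. The result is
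\begin{equation}
Q[u]=\int dz\,\big(\|u'\|_0^2+\|u\|_1^2\big),
\label{Q}
\end{equation}
where
\begin{equation}
\|u\|_0^2=\min_{\psi\in L^2}\int dx\,\big(\tau|u-\nabla_\parallel\psi|^2+\sigma|\psi|^2\big),\qquad
\|u\|_1^2=\int dx\,\big(\sigma|u|^2+\tau|\rot u|^2\big).
\label{norms}
\end{equation}
These norms change from layer to layer, and both are non-decreasing in $\sigma$ and $\tau$. Because $\epsilon$ is bounded, they are equivalent to their vacuum counterparts. The corresponding Hilbert spaces, $\cH_0=L^2+\nabla_\parallel L^2$ and $\cH_1=\{u\in L^2:\rot u\in L^2\}$, are therefore the same for all layers. The fields of finite energy form the Hilbert space $\cH=H^1(\mathbb R;\cH_0)\cap L^2(\mathbb R;\cH_1)$, whose scalar product $Q(u,v)$ we take antilinear in $u$. A field of finite energy in each layer belongs to $\cH$ exactly when its values in $\cH_0$ match at the interfaces.

\subsection{Eigenmodes and eigenvalues}

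In vacuum both norms are diagonal in plane waves $e^{i\alpha_nx}$ that are transverse or longitudinal with respect to $(\alpha_n,k_y)$. For such a wave Eq.~\eqref{norms} gives
\begin{equation}
\kappa_m\|u\|_0^2=\frac{\|u\|_1^2}{\kappa_m}=y_m\int dx\,|u|^2,\qquad
y_m=\begin{cases}\kappa_m/\xi&\text{(transverse)},\\ \xi/\kappa_m&\text{(longitudinal)}.\end{cases}
\label{vac}
\end{equation}
Since $\kappa_m\to\infty$, the embedding $\cH_1\subset\cH_0$ is compact and dense. By the spectral theorem, each layer has a basis $Y_\nu(x)$ that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_1$. We put $\beta_\nu=\|Y_\nu\|_1$. If $u=\sum_\nu u_\nu(z)Y_\nu$ in a layer $I$, the contribution of that layer to $Q$ is
\begin{equation}
\sum_\nu q_{\beta_\nu}[u_\nu],\qquad q_\beta[f]=\int_Idz\,\big(|f'|^2+\beta^2|f|^2\big).
\label{modes}
\end{equation}
The fields $Y_\nu e^{\pm\beta_\nu z}$ solve Maxwell equations, so $\pm i\beta_\nu$ are the eigenvalues $\lambda_\nu$ of Ref.~\cite{Intravaia12}. We use them in the proofs but never have to compute them.

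The only property we need is
\begin{equation}
\beta_\nu\ge\kappa_* .
\label{lower}
\end{equation}
To obtain it, choose $\psi=-ik_yu_y/\kappa_*^2$ in Eq.~\eqref{norms}. Then $u-\nabla_\parallel\psi=\kappa_*^{-2}(\xi^2u_x+ik_y\rot u,\ \xi^2u_y)$. The Cauchy--Schwarz inequality gives $|\xi^2u_x+ik_y\rot u|^2\le\kappa_*^2(\xi^2|u_x|^2+|\rot u|^2)$. Using $\tau\xi^2\le\sigma$, we find $\|u\|_0^2\le\|u\|_1^2/\kappa_*^2$, which is Eq.~\eqref{lower}.

\section{Scattering operators}

\subsection{Variational expressions}

For the electric field we take the plane waves $e_m$ of Eq.~\eqref{vac}, normalized by $y_m\int dx\,|e_m|^2=1$. The transverse ones are TE and the longitudinal ones TM. For the magnetic field we take $y_m\hat{\mathbf z}\times e_m$. The rotation exchanges transverse and longitudinal waves, and hence $y_m$ and $1/y_m$, so these waves obey the same normalization rule. In both cases we call $u_m(z)$ the Rayleigh coefficients of $u$. The energy in vacuum is then $\sum_m\kappa_m^{-1}q_{\kappa_m}[u_m]$.

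We define a non-negative Hermitian matrix $G$ by
\begin{equation}
J^\dagger GJ=\max_{u\in\cH}\Big\{2\,\re\sum_mJ_m^*u_m(0)-Q[u]\Big\},
\label{G}
\end{equation}
for vectors $J$ with finitely many entries. The maximizer is the field of a current sheet at $z=0^+$, and its coefficients at the sheet are $GJ$. In empty space $u_m=\frac12J_me^{-\kappa_m|z|}$, so that $G=1/2$. In the presence of the grating one must add the reflection of the downward wave, whose amplitude is $J/2$.

We let $-\cR$ be the reflection operator of the tangential electric field. This sign and our normalization drop out of Eq.~\eqref{free}. A wave $e_me^{\mp\kappa_mz}$ has tangential magnetic field $\pm y_m\hat{\mathbf z}\times e_me^{\mp\kappa_mz}$, so the reflection operator of the magnetic field is $+\cR$. Therefore
\begin{equation}
G^E=\tfrac12(1-\cR),\qquad G^H=\tfrac12(1+\cR).
\label{GR}
\end{equation}
The electric energy grows with $\epsilon$. Hence $0\le G^E\le1/2$ and $0\le\cR\le1$, and $\cR$ increases as an operator when $\epsilon$ increases. These properties are familiar from the $T$-operator formalism \cite{Kenneth06,Rahi10,Venkataram20}.

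\subsection{Special case: planar interface}

As a check of the conventions, consider a homogeneous half-space. The channels decouple, and the decay constant in the medium is $\beta=[\kappa_m^2+(\epsilon-1)\xi^2]^{1/2}$. The least electric energy below the surface is $\upsilon|u_m(0)|^2$, where $\upsilon=\|e_m\|_0\|e_m\|_1$ is evaluated in the medium. Equation \eqref{norms} gives $\upsilon=\beta/\kappa_m$ for TE and $\upsilon=\epsilon\kappa_m/\beta$ for TM. Then $G^E=1/(1+\upsilon)$, and $\cR=(\upsilon-1)/(\upsilon+1)$ reproduces the Fresnel amplitudes $-r^{\rm TE}$ and $r^{\rm TM}$.

\subsection{Upper and lower bounds}

We choose the decay constants
\begin{equation}
s_0=K,\qquad s_j=K\,\mathrm{dn}\!\left(\frac{2j-1}{2N}\,\mathbf K\right),\quad j=1,\dots,N,
\label{nodes}
\end{equation}
where the Jacobi function dn and the complete elliptic integral $\mathbf K$ have modulus $(1-\kappa_*^2/K^2)^{1/2}$. The numbers $s_1,\dots,s_N$ are distinct and smaller than $K$. They are Zolotarev's solution \cite{Wachspress13} to the problem of minimizing the largest modulus of
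\begin{equation}
Z(s)=\prod_{j=1}^N\frac{s_j-s}{s_j+s}
\end{equation}
on $[\kappa_*,K]$. We use the known bound on this minimum (Ref.~\cite{Beckermann17}, Sec.~3),
\begin{equation}
\max_{\kappa_*\le s\le K}Z(s)^2\le4\exp\left[-\frac{\pi^2N}{\ln(4K/\kappa_*)}\right]\le\frac\delta5 ,
\label{zol}
\end{equation}
in which the last step follows from Eq.~\eqref{param}.

In a finite layer $I$, let $S_I$ be the span of the functions $e^{\pm s_jz}$ with $0\le j\le N$. In a half-space we keep only the decaying ones. The trial space $\cH_\delta$ consists of the fields in $\cH$ that in each layer are combinations of functions of $S_I$, with arbitrary coefficients in $\cH_1$. The dependence on $x$ is thus left unrestricted.

Let $G_\delta$ be given by Eq.~\eqref{G} with $\cH_\delta$ in place of $\cH$. Restricting the fields can only lower the maximum, so $0\le G_\delta\le G$. Since $\cR$ enters the two relations \eqref{GR} with opposite signs, we obtain
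\begin{equation}
\cR^-\le\cR\le\cR^+\le1,\qquad \cR^+=1-2G^E_\delta,\qquad \cR^-=2G^H_\delta-1 .
\label{encl}
\end{equation}

\section{Closed form of the matrix elements}
\label{sec:closed}

We now solve the restricted problem exactly. Let the column $\chi(z)$ be a real basis of the functions that belong to $S_I$ in every layer, with jumps allowed. Let $\varphi(z)$ be a real basis of the continuous ones. There is a constant matrix $\mathsf D$ with $\partial_z\varphi^T=\chi^T\mathsf D$. Within a layer the optimal $u_z$ is a fixed linear function of $u'$, so without loss of generality
\begin{equation}
u_x=\varphi^T\mathbf c_x(x),\qquad u_y=\varphi^T\mathbf c_y(x),\qquad u_z=\chi^T\mathbf c_z(x).
\end{equation}
In each strip define $\mathsf M_\sigma=\int dz\,\sigma\varphi\varphi^T$ and $\mathsf N_\sigma=\int dz\,\sigma\chi\chi^T$, and likewise $\mathsf M_\tau$ and $\mathsf N_\tau$. Their entries are integrals of exponentials. We also set
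\begin{equation}
\mathsf F=\begin{pmatrix}ik_y\\ \mathsf D\end{pmatrix},\quad
\mathsf C=\begin{pmatrix}-\mathsf D&ik_y\end{pmatrix},\quad
\mathsf T=\begin{pmatrix}\mathsf M_\tau&0\\0&\mathsf N_\tau\end{pmatrix},\quad
\mathsf B=\begin{pmatrix}\mathsf M_\sigma&0\\0&\mathsf N_\sigma\end{pmatrix}+\mathsf C^\dagger\mathsf N_\tau\mathsf C,
\end{equation}
and $\mathsf A=\mathsf T^{-1}+\mathsf F\mathsf M_\sigma^{-1}\mathsf F^\dagger$. The matrices $\mathsf A$ and $\mathsf B$ are positive definite. For three layers their dimension is $8N+6$. With $\mathbf c=(\mathbf c_y,\mathbf c_z)$, Eq.~\eqref{energy} becomes
\begin{equation}
\mathcal Q=\int dx\,\big[\mathbf c_x^\dagger\mathsf M_\sigma\mathbf c_x+(\partial_x\mathbf c-\mathsf F\mathbf c_x)^\dagger\mathsf T(\partial_x\mathbf c-\mathsf F\mathbf c_x)+\mathbf c^\dagger\mathsf B\mathbf c\big].
\end{equation}

Take a unit source in the channel $m$. By our normalization, $u_m(0)=\int dx\,(\mathbf je^{i\alpha_nx})^*\cdot u(x,0)$, where $\mathbf je^{i\alpha_nx}$ equals $y_me_m$ for the electric field and $\hat{\mathbf z}\times e_m$ for the magnetic field. In terms of $\mathbf h=\mathsf T(\partial_x\mathbf c-\mathsf F\mathbf c_x)$, the Euler equations are
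\begin{equation}
\mathbf c_x=\mathsf M_\sigma^{-1}\big[\mathsf F^\dagger\mathbf h+j_x\varphi(0)\big],\qquad
\partial_x\mathbf h=\mathsf B\mathbf c-\begin{pmatrix}j_y\varphi(0)\\0\end{pmatrix},
\label{euler}
\end{equation}
with $\mathbf c$ and $\mathbf h$ continuous at the walls. In the strip $i$ the periodic vector $\Psi=e^{-i\alpha_nx}(\mathbf c,\mathbf h)$ therefore obeys $\partial_x\Psi=\mathsf L_i(\Psi-\mathbf b_i)$, where
\begin{equation}
\mathsf L_i=\begin{pmatrix}-i\alpha_n&\mathsf A\\ \mathsf B&-i\alpha_n\end{pmatrix},\qquad
\mathbf b_i=\mathsf L_i^{-1}\begin{pmatrix}-j_x\mathsf F\mathsf M_\sigma^{-1}\varphi(0)\\ j_y\varphi(0)\\0\end{pmatrix}
\end{equation}
are built from the matrices of that strip. The product $\mathsf{AB}$ has positive eigenvalues. Hence no eigenvalue of $\mathsf L_i$ lies on the imaginary axis, and all the functions of $\mathsf L_i$ that we use are well defined.

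For two strips with widths $p_i$ and centers $x_i$, the solution is
\begin{equation}
\Psi(x)=\mathbf b_i+\frac{e^{\mathsf L_i(x-x_i)}}{\cosh(\mathsf L_ip_i/2)}(\Sigma-\mathbf b_i),\qquad
\Sigma=(\Theta_1+\Theta_2)^{-1}(\Theta_1\mathbf b_1+\Theta_2\mathbf b_2),
\label{closed}
\end{equation}
with $\Theta_i=\tanh(\mathsf L_ip_i/2)$. Indeed, the values at the two walls of the strip $i$ are $\Sigma\pm\Theta_i(\Sigma-\mathbf b_i)$. Both matching conditions then reduce to $\sum_i\Theta_i(\Sigma-\mathbf b_i)=0$.

The inverse in Eq.~\eqref{closed} always exists. A null vector of $\Theta_1+\Theta_2$ would give a nonzero Bloch solution without source. For such a solution $\partial_x(\mathbf c^\dagger\mathbf h)=\mathbf h^\dagger\mathsf A\mathbf h+\mathbf c^\dagger\mathsf B\mathbf c>0$, which contradicts the periodicity of $\mathbf c^\dagger\mathbf h$. With more strips there is one vector $\Sigma_i$ per strip, and the same argument shows that the matching conditions determine them.

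Finally, $(G_\delta)_{m'm}=u_{m'}(0)$ follows from Eqs.~\eqref{euler} and \eqref{closed}. The only non-scalar integral required is
\begin{equation}
\int_{-p_i/2}^{p_i/2}dx\,e^{(\mathsf L_i+iq)x}=2(\mathsf L_i+iq)^{-1}\sinh\frac{(\mathsf L_i+iq)p_i}{2},\qquad q=\alpha_n-\alpha_{n'} .
\end{equation}
No series over Rayleigh orders or grating modes has been cut in obtaining these elements.

\section{Width of the enclosure}

In this section we prove that $\Delta=\cR^+-\cR^-$ satisfies
\begin{equation}
\Delta_{mm}\le3\delta+\frac{12\kappa_m}{K}=3\delta\,(1+\kappa_ma).
\label{gap}
\end{equation}
We first approximate a single eigenmode, then a smooth field, and finally the singular field of the grating.

\subsection{A single eigenmode}

Consider a layer $I$, a number $\beta\ge\kappa_*$, and a function $f\in H^1(I)$. We show that there is a $v\in S_I$, equal to $f$ at the finite ends of $I$, such that
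\begin{equation}
q_\beta[v]\le(1+\delta)\,q_\beta[f]+\frac{\beta^2}{K^2}\int_Idz\,|f'|^2 .
\label{one}
\end{equation}

For $\beta\ge K$, take the solution of $v''=K^2v$ with the end values of $f$. It lies in $S_I$ and minimizes $q_K$ for these end values. Hence
\begin{equation}
q_\beta[v]\le\frac{\beta^2}{K^2}q_K[v]\le\frac{\beta^2}{K^2}q_K[f]=\beta^2\int_I|f|^2+\frac{\beta^2}{K^2}\int_I|f'|^2,
\end{equation}
which implies Eq.~\eqref{one}.

For $\beta<K$ we prove the inequality without its last term. It is then a version of known estimates for rational interpolants of Markov functions \cite{Ingerman00,Beckermann22}. We may replace $f$ by the solution of $f''=\beta^2f$ with the same end values, because this does not increase $q_\beta$. If $\beta$ is one of the $s_j$ this solution already lies in $S_I$, so we assume it is not.

Let $I=(0,\ell)$. Even and odd functions about the midpoint are orthogonal for $q_\beta$ and can be treated separately. The even and odd solutions are multiples of
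\begin{equation}
\phi_\beta(z)=\sum_k\frac{e^{ikz}}{k^2+\beta^2},
\end{equation}
where $k\ell/2\pi$ runs over the integers or the half-odd integers, respectively. For a half-line ending at $z=0$, the sum is replaced by an integral over real $k$. In all three cases Parseval's formula makes $q_\beta$ diagonal in $k$.

Now consider
\begin{equation}
\varrho(k)=\frac{Z(ik)+Z(-ik)}{Z(\beta)+Z(-\beta)} .
\end{equation}
This is a rational function of $k^2$, bounded at infinity, with simple poles at $-s_j^2$. It equals one at $k^2=-\beta^2$. There are therefore real numbers $a_j$ with
\begin{equation}
\frac{1-\varrho(k)}{k^2+\beta^2}=\sum_{j=1}^N\frac{a_j}{k^2+s_j^2}.
\end{equation}
Since $|Z(ik)|=1$ for real $k$ and $Z(-\beta)=1/Z(\beta)$, we have $|\varrho(k)|\le\theta\equiv2|Z(\beta)|/[1+Z(\beta)^2]<1$. The real function $\tilde v=\sum_ja_j\phi_{s_j}\in S_I$ thus obeys $q_\beta[\phi_\beta-\tilde v]\le\theta^2q_\beta[\phi_\beta]$. In particular, the sine of its angle with $\phi_\beta$ is at most $\theta$.

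Let $v$ be the multiple of $\tilde v$ for which $q_\beta(\phi_\beta,v-\phi_\beta)=0$. After integration by parts this condition reads $[\phi_\beta'(v-\phi_\beta)]_{\partial I}=0$. In a finite layer the two ends contribute equally by parity, and $\phi'_\beta\ne0$ at the ends in every case. Hence $v$ has the end values of $\phi_\beta$. By the bound on the angle and Eq.~\eqref{zol},
\begin{equation}
\frac{q_\beta[v]}{q_\beta[\phi_\beta]}\le\frac1{1-\theta^2}=1+\frac{4Z(\beta)^2}{[1-Z(\beta)^2]^2}\le1+\frac{4\delta/5}{(9/10)^2}\le1+\delta .
\end{equation}
This completes the proof of Eq.~\eqref{one}.

\subsection{Smooth fields}

Let $f\in\cH$ be such that $\int dz\,\|f'\|_1^2$ is finite. In each layer we expand $f$ in the exact eigenmodes and apply Eq.~\eqref{one} to every coefficient, as Eq.~\eqref{lower} allows. By Eq.~\eqref{modes}, the series $v=\sum_\nu v_\nu Y_\nu$ converges in energy. Since $S_I$ has finite dimension, its sum is a combination of functions of $S_I$ with coefficients in $\cH_1$. Moreover $v=f$ at all interfaces, so the layers match. We have obtained $v\in\cH_\delta$ with
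\begin{equation}
v(0)=f(0),\qquad Q[v]\le(1+\delta)Q[f]+\frac1{K^2}\int dz\,\|f'\|_1^2 .
\label{smooth}
\end{equation}

\subsection{Fields with edge singularities}

For the true field the last integral is in general infinite. We therefore smooth the field first, by averaging its translates along $z$. Such translations are a standard tool in the regularity theory of monotone transmission problems \cite{Savare98}. Here the energy gained by the averaging pays for the whole last term of Eq.~\eqref{smooth}.

Set $\varsigma=-1$ for the electric field and $\varsigma=+1$ for the magnetic field. By Eq.~\eqref{mono}, the weights $\sigma$ and $\tau$, and hence both norms, are non-decreasing functions of $\varsigma z$. The translations $(T_tu)(z)=u(z+\varsigma t)$ move the field toward smaller weights, so $Q[T_tu]\le Q[u]$ for $t\ge0$. They form a strongly continuous semigroup on $\cH$. For any $u\in\cH$ define
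\begin{equation}
f=K\int_0^\infty dt\,e^{-Kt}\,T_tu,\qquad r=f-u .
\end{equation}
Then $T_tf$ is differentiable in $\cH$, and its derivative at $t=0$ is $\varsigma f'=Kr$. Since $Q[T_tf]$ cannot increase,
\begin{equation}
\re Q(f,r)\le0,\qquad\text{and so}\qquad Q[f]+Q[r]\le Q[f-r]=Q[u].
\label{diss}
\end{equation}
The last term of Eq.~\eqref{smooth} equals $\int dz\,\|r\|_1^2$, which is at most $Q[r]$. For \emph{every} $u\in\cH$ there is thus a trial field $v\in\cH_\delta$ with
\begin{equation}
v(0)=u(0)+r(0),\qquad Q[v]\le(1+\delta)\,Q[u].
\label{key}
\end{equation}

Let now $u$ be the maximizer in Eq.~\eqref{G} for a unit source in the channel $m$, and write $g=G_{mm}$ and $\kappa=\kappa_m$. Then $Q(u,w)=w_m(0)$ for all $w\in\cH$. In particular $Q[u]=u_m(0)=g$, and $u_m=ge^{-\kappa z}$ for $z>0$. Put $\rho(z)=-\re r_m(z)$ and $\rho_0=\rho(0)$. Inserting $v$ in the restricted maximum gives $(G_\delta)_{mm}\ge2(g-\rho_0)-(1+\delta)g$, that is,
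\begin{equation}
(G-G_\delta)_{mm}\le\delta g+2\rho_0 .
\label{Gerr}
\end{equation}
It remains to bound $\rho_0$.

For the magnetic field the average $f(0)$ samples only the vacuum. Hence $f_m(0)=gK/(K+\kappa)$. Since $g\le1$, we get $\rho_0\le\kappa/K$.

For the electric field the average samples the interior of the grating, and we argue indirectly. The first relation in Eq.~\eqref{diss} reads $Q[r]+\re Q(u,r)\le0$. Keeping only the channel $m$ in the vacuum, we find
\begin{equation}
\rho_0\ge Q[r]\ge\frac1\kappa\int_0^\infty dz\,\rho'^2 .
\label{rho1}
\end{equation}
For $z>0$, the identity $r'=-Kr-u'$ gives $\rho'+K\rho=-\kappa ge^{-\kappa z}$. We multiply this equation by $e^{-\kappa z}$ and by $\rho'$, and integrate. After an integration by parts in the first case, the results are
\begin{equation}
\int_0^\infty dz\,e^{-\kappa z}\rho'=-\frac{K\rho_0+\kappa g/2}{K+\kappa},\qquad
\int_0^\infty dz\,\rho'^2=\frac K2\rho_0^2-\kappa g\int_0^\infty dz\,e^{-\kappa z}\rho' .
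\end{equation}
The first integral is non-positive, so the second is at least $K\rho_0^2/2$. Equation \eqref{rho1} then yields $\rho_0\le2\kappa/K$.

Using $g\le1/2$ in the electric case, Eqs.~\eqref{encl} and \eqref{Gerr} give
\begin{equation}
(\cR^+-\cR)_{mm}\le\delta+\frac{8\kappa_m}K,\qquad(\cR-\cR^-)_{mm}\le2\delta+\frac{4\kappa_m}K .
\end{equation}
Their sum is Eq.~\eqref{gap}. Neither the value of $\epsilon$ nor any dimension of the grating has entered.

\subsection{Zero frequency limit}
\label{sec:zero}

For $l=0$ and $k_y\neq0$ we use the decay constants belonging to $\kappa_*=|k_y|$. The line $k_y=0$ has measure zero in Eq.~\eqref{free}. With this choice Eq.~\eqref{lower}, and therefore Eqs.~\eqref{encl} and \eqref{gap}, hold for every $\xi>0$. They carry over to $\xi=0$ once we know that all matrix elements converge. The following argument applies to both fields, and to $G_\delta$ as well as $G$.

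Let $\tilde G=y^{-1/2}Gy^{-1/2}$, where $y$ is the factor in Eq.~\eqref{vac} for the field considered. This is the matrix \eqref{G} for plane waves normalized in $L^2$, a basis that does not depend on $\xi$. We label its transverse and longitudinal blocks by T and L. From $0\le G\le1$, the entries of $\tilde G_{\rm TT}/\xi$, $\xi\tilde G_{\rm LL}$ and $\tilde G_{\rm TL}$ remain bounded as $\xi\to0$.

By our assumptions on $\epsilon(i\xi)$, the form $\xi Q$ is non-decreasing in $\xi$ and $Q/\xi$ is non-increasing. Hence $\tilde G/\xi$ is non-increasing and $\xi\tilde G$ is non-decreasing. The TT and LL blocks of $G$ therefore converge.

For the mixed block, consider the non-negative matrix $\xi\tilde G(\xi)-\frac\xi2\tilde G(\xi/2)$. Its TT entries are $O(\xi^2)$ and its LL entries tend to zero. By the Cauchy--Schwarz inequality its TL entries are $o(\xi)$, which means that $\tilde G_{\rm TL}(\xi)-\frac12\tilde G_{\rm TL}(\xi/2)\to0$. The upper limit of the modulus of any TL entry is then finite and at most half of itself, so it vanishes.

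Thus $\cR$ and $\cR^\pm$ have limits, in which TE and TM decouple for all $k_y\ne0$. By monotone convergence of forms \cite{Simon78}, the limiting blocks solve the same variational problems with the limiting weights of $\xi\mathcal Q$ and $\mathcal Q/\xi$, an infinite weight acting as a linear constraint. For a Drude metal $\xi^2\epsilon\to0$. The electric TT problem then has the weights of vacuum, and the TE block of $\cR$ vanishes, as found at $k_y=0$ in Ref.~\cite{Intravaia12}. We do not write out separate static formulas: the $l=0$ elements of $\cR^\pm$ are the limits of those in Sec.~\ref{sec:closed}.

\section{The Casimir interaction}

\subsection{Two lamellar gratings}

Let $\Phi=-\ln\det(1-\cR_L\cX\cR_R\cX)$, so that $\cF=-\cS[\Phi]$ and $P=\cS[\partial_a\Phi]$. We need to know how $\Phi$ and $\partial_a\Phi$ change when the reflection operators vary in the convex set $0\le\cR_{L,R}\le1$. It is enough to consider finite invertible matrices. The general case follows by continuity, because $\cX$ and $\kappa\cX$ are trace class and $\|\cX\|<1$.

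A variation of $\cR_L$ gives
\begin{equation}
d\Phi=\Tr\big\{[(\cX\cR_R\cX)^{-1}-\cR_L]^{-1}d\cR_L\big\}.
\end{equation}
The matrix in square brackets is at least $\cX^{-2}-1$. Its inverse therefore lies between $0$ and
\begin{equation}
w_F=\frac1{e^{2\kappa a}-1}.
\end{equation}
The same holds for a variation of $\cR_R$. In particular, $\Phi$ is non-decreasing in each reflection operator.

For the pressure we write $\Phi=-\ln\det(1-\hat\cR\hat\cX)$, and introduce
\begin{equation}
\hat\cR=\begin{pmatrix}\cR_L&0\\0&\cR_R\end{pmatrix},\qquad
\hat\cX=\begin{pmatrix}0&\cX\\ \cX&0\end{pmatrix},\qquad
\Gamma=(\hat\cR^{-1}-\hat\cX)^{-1},\qquad\Lambda=1+\Gamma\hat\cX .
\end{equation}
Functions of $\kappa$ act equally on the two blocks. One has $\partial_a\Phi=-\Tr(\Gamma\kappa\hat\cX)$ and $d\Gamma=\Lambda\,d\hat\cR\,\Lambda^\dagger$. Hence $d(\partial_a\Phi)=-\Tr(\Lambda^\dagger\kappa\hat\cX\Lambda\,d\hat\cR)$. From $a\kappa\cX\le1-\cX\le\Gamma^{-1}$ we get $a\Gamma\kappa\cX\Gamma\le\Gamma\le(1-\cX)^{-1}$. Therefore
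\begin{equation}
\pm\Lambda^\dagger\kappa\hat\cX\Lambda\le\Lambda^\dagger\kappa\cX\Lambda\le2\kappa\cX+2\hat\cX\Gamma\kappa\cX\Gamma\hat\cX\le w_P,\qquad
w_P=2\kappa e^{-\kappa a}+\frac2a\,\frac{e^{-2\kappa a}}{1-e^{-\kappa a}} .
\end{equation}

A Hermitian matrix between $-w$ and $w$ has the form $w^{1/2}Cw^{1/2}$ with $\|C\|\le1$. We integrate along the segment from $\cR_{L,R}$ to another admissible pair $\tilde\cR_{L,R}$. The changes of $\Phi$ and $\partial_a\Phi$ are then bounded in modulus by
\begin{equation}
\sum_{i=L,R}\big\|w^{1/2}(\tilde\cR_i-\cR_i)w^{1/2}\big\|_{\rm tr},
\label{lip}
\end{equation}
with $w=w_F$ and $w=w_P$, respectively. Here $\|\cdot\|_{\rm tr}$ is the trace norm. The choice $\tilde\cR_i=0$ gives integrable bounds, which justify differentiating under $\cS$.

We define $\cF_\delta=-\cS[\Phi]$ and $P_\delta=\cS[\partial_a\Phi]$ with $\cR^+_{L,R}$ in place of $\cR_{L,R}$, the derivative acting on $\cX$ only. Since $0\le\cR^+-\cR\le\Delta$, monotonicity and Eq.~\eqref{lip} give
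\begin{equation}
0\le\cF-\cF_\delta\le E_F,\qquad|P-P_\delta|\le E_P,\qquad
E_{F,P}=\cS\Big[\sum_mw_{F,P}(\kappa_m)\,(\Delta_L+\Delta_R)_{mm}\Big].
\label{bars}
\end{equation}
These error bars involve only the matrix elements of Sec.~\ref{sec:closed}.

To bound them in advance we insert Eq.~\eqref{gap}. The Rayleigh orders and the Brillouin zone together cover the plane of wave vectors once. For any function $h\ge0$ we thus have
\begin{equation}
\cS[\Tr\,h(\kappa)]=\frac{k_BT}\pi\int_0^\infty d\kappa\,\Big(\frac12+\Big\lfloor\frac\kappa{\xi_1}\Big\rfloor\Big)\kappa\,h(\kappa)
\le\int_0^\infty d\kappa\,\Big(\frac{k_BT}{2\pi}+\frac{\hbar c\,\kappa}{2\pi^2}\Big)\kappa\,h(\kappa).
\label{sum}
\end{equation}
We apply this to $h=6\delta(1+\kappa a)w_{F,P}$, and divide the thermal and the quantum term by the corresponding term in Eq.~\eqref{units}. For the free energy the two ratios are
\begin{equation}
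6\delta\Big[1+\frac{\zeta(2)}{\zeta(3)}\Big]<15\,\delta,\qquad 6\delta\Big[\frac32+\frac{\zeta(3)}{\zeta(4)}\Big]<16\,\delta .
\end{equation}
For the pressure they are
\begin{equation}
\frac{24\,\delta}{\zeta(3)}(I_1+I_2)<181\,\delta,\qquad\frac{1440\,\delta}{\pi^4}(I_2+I_3)<460\,\delta,
\end{equation}
where $I_j=(j+1)!+j!\,[\zeta(j+1)-1]$. This completes the proof of Eq.~\eqref{main}.

\subsection{Finite determinants}

The determinant needs only the channels that propagate across the gap. Let $\Pi$ project on those with $\kappa_m\le\kappa_c$, and replace $\cR^+$ by $\Pi\cR^+\Pi$. This also cuts the Matsubara sum and the $k_y$ integral. We write $\cR^+-\Pi\cR^+\Pi=(1-\Pi)\cR^++\Pi\cR^+(1-\Pi)$, and bound each trace norm in Eq.~\eqref{lip} by a product of Hilbert--Schmidt norms. By the Cauchy--Schwarz inequality for $\cS$, the additional error is at most
\begin{equation}
4\,\big\{\cS[\Tr\,w]\ \cS[\Tr\,(1-\Pi)w]\big\}^{1/2}.
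\end{equation}
This quantity does not depend on the gratings. Using $1-\Pi\le e^{2(\kappa-\kappa_c)a/3}$ in Eq.~\eqref{sum}, it is at most a pure number times $e^{-\kappa_ca/3}\cF_0$ or $e^{-\kappa_ca/3}P_0$. A cutoff $\kappa_ca=O(\ln\delta^{-1})$ is therefore sufficient, and it retains at most $1+\kappa_cp/\pi$ Rayleigh orders. In the error bars the omitted $\Delta_{mm}$ can be replaced by their bound \eqref{gap}.

\subsection{Non-lamellar gratings and general multilayers}

Consider a homogeneous material bounded by a piecewise monotone periodic profile $z=h(x)$, with $-d\le h\le0$. Reference \cite{Intravaia12} proposed to treat it by slicing. At real frequencies this procedure is delicate for metals, because it creates spurious edges \cite{Popov02}. For the Casimir interaction its error can be bounded.

Let $\cR_t$ refer to the staircase $h_t=t\lceil h/t\rceil$. Since $h_t-t\le h\le h_t$, the monotonicity of $\cR$ in $\epsilon$ gives
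\begin{equation}
e^{-\kappa t}\cR_t^-e^{-\kappa t}\le e^{-\kappa t}\cR_te^{-\kappa t}\le\cR\le\cR_t\le\cR_t^+ .
\end{equation}
Equation \eqref{gap} holds for any number of steps, and $\cR_t^-\le1$. The diagonal elements of the width of this enclosure are thus at most $3\delta(1+\kappa_ma)+2\kappa_mt$. For $t\le3\delta a/2$, Eq.~\eqref{main} therefore holds with its two constants doubled. The number of slices is of order $d/t$, so the guaranteed convergence with respect to slicing is only algebraic.

We also note that Eq.~\eqref{mono} was not used in Eqs.~\eqref{encl}, \eqref{closed}, \eqref{smooth} and \eqref{bars}. The error bars thus hold for any non-magnetic stack of lamellar layers, including suspended gratings. They still vanish as $\delta\to0$. Indeed, the fields allowed in Eq.~\eqref{smooth} are dense in $\cH$, by mollification in $z$, which gives $\Delta_{mm}\to0$ at each $\xi>0$. Since $\Delta_{mm}\le2$, dominated convergence then applies to the contribution of all nonzero frequencies. Without Eq.~\eqref{mono} we claim no rate, and no convergence of the $l=0$ error bar.

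\subsection{Relative accuracy and large distances}

Each grating satisfying Eq.~\eqref{mono} lies between two half-spaces of its substrate material, with surfaces at $z=-d$ and $z=0$. The monotonicity of $\cR$ and $\Phi$ then gives
\begin{equation}
\cF_{\rm pp}(a)\le\cF(a)\le\cF_{\rm pp}(a+d_L+d_R),
\label{lif}
\end{equation}
where $\cF_{\rm pp}$ is the Lifshitz free energy of two planes. The relative error of $\cF_\delta$ is therefore at most $16\delta\,\cF_0/|\cF_{\rm pp}(a+d_L+d_R)|$.

For $T>0$ and $a\to\infty$, the two sides of Eq.~\eqref{lif} have the same leading term. It is $-\zeta(3)k_BT/16\pi a^2$ for Drude metals, in agreement with the pressure given in Ref.~\cite{Intravaia12}, and twice as large for plasma metals. Our bound on the relative error tends to $32\delta$ and $16\delta$, respectively.

\section{Conclusions}

We have enclosed the reflection operator of a lamellar grating between two operators with closed form matrix elements, and derived from them rigorous error bars for the Casimir free energy and pressure. An accuracy of order $\delta$ requires $O(\ln^2\delta^{-1})$ decay constants, which can be listed before the gratings are specified. The reason is Eq.~\eqref{key}: after an average over a depth $1/K$, any field can be replaced by a trial field at a relative energy cost of at most $\delta$, however strong its edge singularities are.

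The bounds refer to exact arithmetic and to exact integration over $\alpha_0$ and $k_y$. We report no numerical implementation and have not studied rounding errors, for which the choice of the bases $\varphi$ and $\chi$ will matter. We do not claim that the constants or the rate are optimal. The exponential convergence observed in Ref.~\cite{Semenikhin20} for particular gratings suggests that bases adapted to a given material can do better. The proofs rely on positivity at imaginary frequencies, and an extension to near-field heat transfer would need different arguments.

\end{document}
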